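\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{con}[thm]{Condition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ll}{\mathcal L}

\title{Global Strichartz estimates for repulsive Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove global-in-time Strichartz estimates for $-\Delta-|x|^\alpha+V$ on $\R^d$, where $d\ge2$ and $0<\alpha\le2$. All admissible pairs are covered, including the double endpoint. The perturbation $V$ is the sum of a short-range part and a smooth part of order $|x|^{\alpha-\mu}$, $\mu>0$. It need not be small or radial, and no spectral or non-trapping assumption is made. A uniform Sobolev inequality follows as a corollary. The proof combines a Besov bound that is uniform in the energy with a stationary parametrix whose phase is concave in the energy.
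\end{abstract}

\section{Introduction}

Let $d\ge2$ and $0<\alpha\le2$. This paper concerns the time evolution generated by
\[
H=-\Delta-|x|^\alpha+V\quad\text{on }L^2(\R^d),
\]
where $V$ is real and of lower order than $|x|^\alpha$. The operator is essentially self-adjoint on $C_0^\infty(\R^d)$, see \cite[Theorem X.38]{rs}.

We ask whether $e^{-itH}$ obeys the Strichartz estimates of the free equation on the whole time axis. For $\alpha=2$ and $V=0$ this follows from Mehler's formula \cite{ca}. For $0<\alpha<2$ there is no explicit propagator, and $-|x|^\alpha$ is not a perturbation of any solvable model. To our knowledge the question has been open in this range even for $V=0$. We answer it affirmatively for all $\alpha\in(0,2]$ and for long-range perturbations of any size.

\subsection{Basic setting}

We put
\[
r=(1+|x|^2)^{1/2},\qquad
f=\begin{cases}r^{1-\alpha/2}&\text{for }0<\alpha<2,\\ 1+\log r&\text{for }\alpha=2.\end{cases}
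\]

\begin{con}\label{con}
We have $V=V_1+V_2$ with real-valued $V_1\in C^\infty(\R^d)$ and $V_2\in L^\infty(\R^d)$. For some $\mu\in(0,1]$ and all multi-indices $\gamma$,
\[
|\partial^\gamma V_1|\le C_\gamma r^{\alpha-\mu-|\gamma|},\qquad |V_2|\le Cf^{-1-\mu}.
\]
\end{con}

The bound on $V_2$ is the usual short-range condition for these operators \cite{bchm}. Moving the singularity of $|x|^\alpha$ into the short-range part, we write
\begin{equation}\label{split}
\begin{gathered}
H=H_0+W,\qquad H_0=-\Delta-U,\qquad U\in C^\infty(\R^d),\\
|\partial^\gamma(U-r^\alpha)|\le C_\gamma r^{\alpha-\mu-|\gamma|},\qquad |W|\le Cf^{-1-\mu}.
\end{gathered}
\end{equation}
The operator $H_0$ also satisfies Condition~\ref{con}. We set $R(z)=(H-z)^{-1}$ and $R_0(z)=(H_0-z)^{-1}$.

For $j\ge0$ let $r_j=2^j$, and let $\one_j$ be the characteristic function of the shell $\{r_j\le r<r_{j+1}\}$. For $E\in\R$ we define
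\begin{equation}\label{scales}
k_j=(|E|+r_j^\alpha)^{1/2},\qquad T_j=r_j/k_j,\qquad h_j=(r_jk_j)^{-1}.
\end{equation}
Both $k_j$ and $T_j$ are non-decreasing in $j$. A pair $(p,q)$ is \emph{admissible} if
\[
2\le p\le\infty,\qquad 2\le q<\infty,\qquad \frac2p+\frac dq=\frac d2 .
\]
We abbreviate $L^p(\R;L^q(\R^d))$ to $L^pL^q$. A norm without subscript is the norm, or operator norm, of $L^2(\R^d)$.

\subsection{Results}

\begin{thm}\label{main}
Assume Condition~\ref{con}. For any admissible pairs $(p,q)$ and $(\tilde p,\tilde q)$ there is $C>0$ such that
\begin{align}
\|e^{-itH}\psi\|_{L^pL^q}&\le C\|\psi\|,\label{hom}\\
\Bigl\|\int_0^te^{-i(t-s)H}F(s)\,ds\Bigr\|_{L^pL^q}&\le C\|F\|_{L^{\tilde p'}L^{\tilde q'}}.\label{inhom}
\end{align}
\end{thm}

The case $p=\tilde p=2$ gives an inequality of Kenig--Ruiz--Sogge type \cite{krs}.

\begin{cor}\label{sob}
Assume Condition~\ref{con} and $d\ge3$. There is $C>0$ such that for all $z\in\mathbb C$ and $\psi\in C_0^\infty(\R^d)$
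\[
\|\psi\|_{L^{2d/(d-2)}}\le C\|(H-z)\psi\|_{L^{2d/(d+2)}}.
\]
\end{cor}

\begin{cor}\label{nls}
Assume Condition~\ref{con}. If $\|\psi\|$ is small enough, the equation $i\partial_tu=Hu\pm|u|^{4/d}u$, $u(0)=\psi$, has a unique solution in $C(\R;L^2)\cap L^{2+4/d}(\R^{1+d})$. Moreover $e^{itH}u(t)$ converges in $L^2$ as $t\to\infty$ and as $t\to-\infty$.
\end{cor}

One ingredient of the proof is the following Besov bound. Its constant is the same for all real energies.

\begin{thm}\label{besov}
Assume Condition~\ref{con}. There is $C>0$ such that for all $E\in\R$, $0<|\eta|<1$ and $i,j\ge0$
\[
\|\one_iR(E+i\eta)\one_j\|\le C(T_iT_j)^{1/2}.
\]
\end{thm}

Let us compare these statements with earlier work. Scattering theory for repulsive Hamiltonians was developed by Bony, Carles, H\"afner and Michel \cite{bchm}. Itakura \cite{it} proved a Besov bound, the limiting absorption principle and a Sommerfeld uniqueness theorem, locally uniformly in the energy. We use his results for bounded energies and to identify our parametrix with the resolvent.

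For smooth potentials with bounded derivatives of order two and higher, local-in-time Strichartz estimates follow from Fujiwara's work \cite{fu}. The global results for $-|x|^\alpha$ that we know all have $\alpha=2$. Carles \cite{ca} treated $V=0$. Kawamoto and Yoneyama \cite{ky} allowed $V=O(r^{-\delta})$, and also obtained non-admissible pairs, which we do not consider. Hoshiya \cite{hos} proved uniform resolvent and orthonormal Strichartz estimates with logarithmically decaying $V$. Thus for $\alpha=2$ the new point of Theorem~\ref{main} is that $V$ may grow like $|x|^{2-\mu}$.

For positive, slowly \emph{decaying} repulsive potentials, global estimates are due to Mizutani \cite{mi} and Taira \cite{tai}. Goldberg, Vega and Visciglia \cite{gvv} showed that repulsivity alone is not sufficient.

The plan of deriving Strichartz estimates from a smoothing estimate and an outgoing parametrix is that of Staffilani--Tataru \cite{st}, Tataru \cite{ta} and Marzuola--Metcalfe--Tataru \cite{mmt}. A splitting into outgoing and incoming parts was used for the double endpoint by Hassell and Zhang \cite{hz}. Here the momentum is unbounded along the escaping orbits, so a localization in frequency does not persist. We therefore localize in energy and construct the parametrix at fixed energy. No global $L^1$--$L^\infty$ bound for $e^{-itH}$ is proved or used.

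Section~2 lists the known results that we need. Theorem~\ref{besov} is proved in Section~3, and the parametrix is constructed in Section~4. Section~5 contains the proofs of Theorem~\ref{main} and its corollaries.

\subsection{Classical orbits}

This subsection is only motivation. A particle of energy $E$ that escapes through the $j$-th shell has momentum about $k_j$ and stays there for a time about $T_j$. Local estimates and Theorem~\ref{besov} control the Strichartz norm in each shell. The difficulty is to sum over $j$, since the particle visits all large shells.

The orbits of energy $E$ are the geodesics of the Jacobi metric $(E+U)dx^2$. For $U=|x|^\alpha$ and $E\ge0$ this metric has non-positive curvature, so orbits that leave a point do not refocus. This gives dispersion in $d-1$ directions. Moreover the length $\int(E+U)^{1/2}|dx|$ is strictly concave in $E$, which gives dispersion in the remaining direction. Together they make the interaction of the $i$-th and $j$-th shells exponentially small in $|i-j|$.

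\section{Preliminaries}

From now on we assume Condition~\ref{con}. The next theorem is a special case of \cite[Theorem 1.2, Corollaries 1.6 and 1.8]{it}. A dilation converts the kinetic energy $-\frac12\Delta$ used there into $-\Delta$.

\begin{thm}\label{known}
\begin{enumerate}
\item[(1)] Let $\chi$ be bounded with compact support. For $E$ in a bounded interval and $0<\eta<1$, the operators $\chi R(E\pm i\eta)\chi$ are uniformly bounded, and they converge in norm, uniformly in $E$, as $\eta\downarrow0$.
\item[(2)] Let $E\in\R$ and $w\in C^\infty(\R^d)$. Suppose that $g=(H_0-E)w\in f^{-1}L^2$ and that, as $|x|\to\infty$,
\[
w=O(r^{-(d-1)/2-\alpha/4}),\qquad r^{-\alpha/2}\partial_{|x|}w-iw=o(r^{-(d-1)/2-\alpha/4}).
\]
Then $w=R_0(E+i0)g$.
\end{enumerate}
\end{thm}

We write $R^\pm=R(E\pm i0)$ and $R_0^\pm=R_0(E\pm i0)$. The following theorem combines the short-time dispersive estimate of \cite{fu} with the theorem of Keel and Tao \cite{kt}.

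\begin{thm}\label{local}
Let $Q$ be real and smooth with $|\partial^\gamma Q|\le C_\gamma$ for $|\gamma|\ge2$. There is $\delta_0>0$ such that $-\Delta+Q$ satisfies the homogeneous and inhomogeneous Strichartz estimates for all admissible pairs on time intervals of length $\delta_0$. The number $\delta_0$ and the constants depend on $Q$ only through the $C_\gamma$.
\end{thm}

By a \emph{band} we mean either $I=[-2,2]$, in which case we put $\lambda=1$, or $I=\pm[\lambda^2/4,4\lambda^2]$ with $\lambda\in\{1,2,4,\dots\}$. Choose $\phi_I,\tilde\phi_I\in C_0^\infty(\operatorname{int}I;[0,1])$ whose $l$-th derivatives are $O(\lambda^{-2l})$, such that $\sum_I\tilde\phi_I^2=1$ and $\phi_I=1$ on $\operatorname{supp}\tilde\phi_I$. For $2\le p,q<\infty$ we have
\begin{equation}\label{LP}
\begin{gathered}
\Bigl\|\sum_I\tilde\phi_I(i\partial_t)u_I\Bigr\|_{L^pL^q}^2\le C\sum_I\|u_I\|_{L^pL^q}^2,\\
\sum_I\|\tilde\phi_I(i\partial_t)F\|_{L^{p'}L^{q'}}^2\le C\|F\|_{L^{p'}L^{q'}}^2 .
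\end{gathered}
\end{equation}
The second inequality follows from the Littlewood--Paley theorem for $L^{q'}$-valued functions \cite[Chapter 5]{hnvw} and Minkowski's inequality. The first is its dual. For a similar use of frequency decompositions see \cite{bp}.

We also use the following standard tools: the semiclassical functional calculus and short-time parametrix \cite[Chapters 8 and 10]{ds}, stationary phase with parameters \cite[Theorem 7.7.6]{hor}, the Rauch comparison theorem, and van der Corput's lemma \cite[Chapter VIII]{ste}. The last says that if $\Phi$ is real and $|\Phi''|\ge\Lambda$ on an open interval, and $a$ has compact support in that interval, then
\begin{equation}\label{vdc}
\Bigl|\int e^{i\Phi}a\,dE\Bigr|\le C\Lambda^{-1/2}\int|a'|\,dE .
\end{equation}

Constants implicit in $\lesssim$ and $\approx$ never depend on the energy, the band or the shells.

\section{Uniform Besov bound}

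In this section we prove Theorem~\ref{besov}. We use a Morawetz multiplier of the type in \cite{pv}. As in \cite{it}, the radial vector field is divided by the size of the classical momentum, which here depends on $E$.

\subsection{Commutator estimate}

Let $z=E+i\eta$ with $0<|\eta|<1$, let $u\in\mathcal D(H)$ and put $g=(H-z)u$. We set
\begin{gather*}
N_j=T_j^{-1/2}\|\one_ju\|,\qquad N=\sup_jN_j<\infty,\qquad \Gamma=\sum_jT_j^{1/2}\|\one_jg\|,\\
\varepsilon_j=r_j^{\alpha/2}k_j^{-1}(1+j)^{-1-\mu}.
\end{gather*}
By \eqref{split},
\begin{equation}\label{Wsmall}
T_j\|\one_jW\|_{L^\infty}+r_j^{\alpha-\mu}k_j^{-2}+h_j\lesssim\varepsilon_j\le(1+j)^{-1-\mu}.
\end{equation}

\begin{lem}\label{comm}
We have $N^2\lesssim \Gamma^2+\sum_j\varepsilon_jN_j^2$.
\end{lem}

\begin{proof}
Put $\mathcal R=\Gamma(N+\Gamma)+\sum_j\varepsilon_jN_j^2$. It suffices to show $N_i^2\lesssim\mathcal R$ for each $i$.

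\smallskip\noindent\textit{Step 1.}
Let $k=(|E|+r^\alpha)^{1/2}$. Caccioppoli's inequality gives
\begin{equation}\label{cacc}
k_j^{-1}\|\one_j\nabla u\|\lesssim\sum_{|l-j|\le1}\bigl(\|\one_lu\|+k_l^{-2}\|\one_lg\|\bigr),
\end{equation}
and we note that $k_l^{-2}\le\min\{1,T_l\}$. For $\varrho\ge1$ we set
\[
\Theta=\frac r{r+\varrho},\qquad b=\frac\Theta k,\qquad X=b\,\frac xr,\qquad m=\operatorname{div}X-2b',\qquad n=\frac{r^\alpha+E}{k^2},
\]
where a prime denotes $d/dr$. Then $|\partial^\gamma X|\lesssim k^{-1}r^{-|\gamma|}$ and $|\partial^\gamma m|\lesssim k^{-1}r^{-1-|\gamma|}$, uniformly in $\varrho$. Integration by parts yields
\begin{equation}\label{mor}
\begin{split}
&\operatorname{Re}\langle 2X\cdot\nabla u+mu,(H_0-E)u\rangle
=2\int\bigl(DX(\nabla u,\nabla\bar u)-b'|\nabla u|^2\bigr)dx\\
&\hspace{25mm}+\int\bigl(2b'(U+E)+X\cdot\nabla U-\tfrac12\Delta m\bigr)|u|^2dx .
\end{split}
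\end{equation}
This holds for $u\in C_0^\infty$, and by \eqref{cacc} it extends to $\mathcal D(H)$.

Since $b/r$ is decreasing and $|x|\le r$, we have $DX\ge b'$. Hence the first integral is non-negative. Furthermore
\[
2b'(r^\alpha+E)+\alpha br^{\alpha-1}=b^{-1}(\Theta^2n)'=k(2\Theta'n+\Theta n').
\]
The weight in the second integral differs from this by $O(k^{-1}r^{\alpha-1-\mu})$, which is $O(\varepsilon_j/T_j)$ on the $j$-th shell.

On the left of \eqref{mor} we insert $(H_0-E)u=g-Wu+i\eta u$. By \eqref{Wsmall} and \eqref{cacc} the terms $g$ and $Wu$ contribute $O(\mathcal R)$. The last term contributes $O(|\eta|\|u\|^2+\Gamma^2)$, and $|\eta|\|u\|^2=|\operatorname{Im}\langle u,g\rangle|\le \Gamma N$. Therefore
\begin{equation}\label{mor2}
\int k(2\Theta'n+\Theta n')|u|^2dx\lesssim\mathcal R .
\end{equation}
Note that $|n|\le1$ and $n'\ge0$.

\smallskip\noindent\textit{Step 2.}
Let $E<-E_0$ with $E_0$ large, and put $\rho=|E|^{1/\alpha}$. We have $n\gtrsim1$ for $r\ge2\rho$, and $rn'\gtrsim1$ for $\rho/2\le r\le2\rho$. Also $n(\rho)=0$ and $\Theta\ge r\Theta'$. So there is $\delta\in(0,1/4)$, depending only on $\alpha$, such that
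\[
2\Theta'n+\Theta n'\gtrsim\Theta'\quad\text{for }r\ge(1-2\delta)\rho .
\]
Take a cut-off $\zeta$ that equals $1$ for $r\le(1-2\delta)\rho$, vanishes for $r\ge(1-\delta)\rho$, and satisfies $|\nabla\zeta|\lesssim\rho^{-1}$. If $E_0$ is large, then $W-U-E\gtrsim|E|$ on $\operatorname{supp}\zeta$. Pairing $g$ with $\zeta^2u$ and using $h_j\lesssim\varepsilon_j$, we get
\[
|E|\,\|\zeta u\|^2\lesssim \Gamma N+\|u\nabla\zeta\|^2\lesssim\mathcal R .
\]
This controls the contribution of $\{r\le(1-2\delta)\rho\}$ both to \eqref{mor2} and to $N_i^2$. The choice $\varrho=\max\{r_i,\rho\}$ in \eqref{mor2} controls the rest of $N_i^2$.

\smallskip\noindent\textit{Step 3.}
If $E\ge0$, then $n=1$ and we take $\varrho=r_i$. If $-E_0\le E<0$, then $n\ge1/2$ outside a fixed ball. On that ball $\varepsilon_j\gtrsim1$, so its contribution is $O(\mathcal R)$, and $\varrho=r_i$ works again.
\end{proof}

\subsection{Uniform boundedness}

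\begin{proof}[Proof of Theorem~\ref{besov}]
By dominated convergence $\sum_j\varepsilon_j\to0$ as $|E|\to\infty$. Hence for $|E|\ge E_1$, with $E_1$ large, Lemma~\ref{comm} gives $N\lesssim \Gamma$. This is the assertion.

Let $|E|\le E_1$. The tails of $\sum_j\varepsilon_j$ are uniformly small. So there is a fixed ball, with characteristic function $\chi$, such that
\begin{equation}\label{cpt}
N\lesssim \Gamma+\|\chi u\|.
\end{equation}
For $g=\chi g$, Theorem~\ref{known}(1) and \eqref{cpt} give $\|\one_jR(z)\chi\|\lesssim T_j^{1/2}$ for both signs of $\eta$. Taking adjoints, $\|\chi R(z)\one_j\|\lesssim T_j^{1/2}$. Thus $\|\chi u\|\lesssim \Gamma$ for every $g$, and \eqref{cpt} completes the proof.
\end{proof}

The same bound holds for $R^\pm$ and $R_0^\pm$. These operators therefore act on all $g$ with $\sum_jT_j^{1/2}\|\one_jg\|<\infty$, in particular on $f^{-1}L^2$.

\section{Outgoing parametrix}

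We fix an admissible pair with $p\le q$, so that $2\le p<\infty$ and $2<q<\infty$, and write
\[
Y=L^pL^q,\qquad Y'=L^{p'}L^{q'},\qquad \Ll=L^2L^2 .
\]
We also fix a band $I$ and put $\phi=\phi_I$. In \eqref{scales} we replace $|E|$ by $\lambda^2$. For $E\in I$ this changes $k_j,T_j,h_j$ by bounded factors.

Let $\hat F(E)=\int e^{itE}F(t)\,dt$. For a family of operators $A(E)$, $E\in I$, we denote by $\|A\|_{Z\to\tilde Z}$ the norm between space-time spaces of the multiplier $\hat F\mapsto\phi^nA\hat F$. The integer $n\ge1$ does not depend on $I$ or on the shells, and it may be increased finitely many times. This is harmless, since $\phi(i\partial_t)$ is uniformly bounded on all mixed Lebesgue spaces. With this convention the norms are submultiplicative. They are also unchanged if $A(E)$ is replaced by its complex conjugate $\overline{A(E)}$, as one sees from the map $F(t)\mapsto\overline{F(-t)}$.

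With a large constant $C_0$, fixed in Lemma~\ref{rays}, let
\[
\rho=\begin{cases}C_0\lambda^{2/\alpha}&\text{if }I\subset(-\infty,0),\\ C_0&\text{otherwise,}\end{cases}
\qquad j_0=\min\{j:\ r_j\ge\rho\}.
\]
Let $\sum_{j\ge0}\chi_j=1$ be a smooth dyadic partition of unity in $r$, with $\chi_j$ supported in $\{r_j/2\le r\le2r_j\}$. Put $\Omega_j=\{r_j/4\le r\le4r_j\}$. The goal of this section is the following proposition.

\begin{prop}\label{para}
There are operators $B_j^\pm$ and families $K_j^\pm(E)$, $D_j^\pm(E)$, $j\ge0$, with the following properties. The constants $c,C>0$ are independent of $I$.
\begin{enumerate}
\item[(a)] $B_j^++B_j^-=\chi_j$. The $B_j^\pm$ are uniformly bounded on every $L^s(\R^d)$, and their ranges consist of functions supported in $\Omega_j$. All of $B_j^\pm,K_j^\pm,D_j^\pm$ annihilate functions that vanish on $\Omega_j$.
\item[(b)] $R_0^\pm(B_j^\pm+D_j^\pm)=K_j^\pm$.
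\item[(c)] $\one_iK_j^\pm=0$ unless $|i-j|\le C$ or $j_0\le j\le i$. Moreover
\[
\|\one_iK_j^\pm\|_{Y'\to Y}\lesssim2^{-c|i-j|},\qquad\|\one_iK_j^\pm\|_{Y'\to\Ll}\lesssim T_i^{1/2}.
\]
\item[(d)] With $w_i=1+|i-j_0|$,
\[
\sum_{i,j}w_iT_i^{1/2}\bigl(\|\one_iD_j^\pm\|_{Y'\to\Ll}+T_j^{-1/2}\|\one_iD_j^\pm\|_{\Ll\to\Ll}\bigr)\lesssim1 .
\]
\end{enumerate}
\end{prop}

\subsection{Rays of the Jacobi metric}

If $C_0$ is large, then for $E\in I$ and $|x|\ge\rho/16$ we have
\[
\kappa:=(E+U)^{1/2}\approx(E+|x|^\alpha)^{1/2}\approx(\lambda^2+|x|^\alpha)^{1/2}.
\]
Let $|y|\ge\rho/8$ and $\hat y=y/|y|$, and let $\theta\in S^{d-1}$ satisfy $\theta\cdot\hat y\ge-1/2$. Let $x(\sigma)$, $\sigma\ge0$, be the geodesic of $\kappa^2dx^2$ that leaves $y$ in the direction $\theta$, parametrized so that $|\dot x|=|x|$. We write $x=e^s\omega$ and $\dot x=|x|v$ with unit vectors $\omega$ and $v$.

\begin{lem}\label{rays}
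If $C_0$ is large enough, the following hold uniformly in $I,E,y,\theta$.
\begin{enumerate}
\item[(1)] $|x(\sigma)|\ge|y|/2$ and $|x(\sigma)|\approx e^\sigma|y|$, and $|v-\omega|\lesssim e^{-\mu\sigma/2}$.
\item[(2)] All derivatives of positive order of $(s,\omega)$ with respect to $(\sigma,\theta,E/\lambda^2)$ are bounded.
\item[(3)] For $\sigma\ge\delta>0$ the differential of $(\sigma,\theta)\mapsto(s,\omega)$ is invertible, and its inverse is bounded by a constant depending on $\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
We have
\[
|x|\nabla\log\kappa=m\omega+O(e^{-\mu s}),\qquad m=\frac{\alpha|x|^\alpha}{2(E+|x|^\alpha)}\in[0,\alpha].
\]
All derivatives of $m$ in $(s,E/\lambda^2)$ are bounded. The remainder keeps its order under differentiation in $(s,\omega,E/\lambda^2)$. The geodesic equation says that $\dot v$ is the component of $|x|\nabla\log\kappa$ orthogonal to $v$. With $\zeta=v-\omega$ it becomes
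\begin{equation}\label{ode}
\begin{gathered}
\dot s=v\cdot\omega=1-\tfrac12|\zeta|^2,\qquad\dot\omega=\zeta+\tfrac12|\zeta|^2\omega,\\
\dot\zeta=-(1+m)\zeta+\tfrac12|\zeta|^2(mv-\omega)+O(e^{-\mu s}).
\end{gathered}
\end{equation}

(1) We have $\ddot s=(1+m)(1-\dot s^2)+O(e^{-\mu s})$. While $|x|\ge\rho/16$, the last term is as small as we like. Since $\dot s(0)\ge-1/2$, the function $\dot s$ becomes positive before $\sigma=1$ and stays positive. After a bounded time it stays close to $1$. In particular $s\ge s(0)-1/2$, so $|x|\ge|y|/2$ for all $\sigma$.

After that bounded time, \eqref{ode} gives $d|\zeta|/d\sigma\le-\frac34|\zeta|+Ce^{-\mu\sigma/2}$. Hence $|\zeta|\lesssim e^{-\mu\sigma/2}$ and $s=s(0)+\sigma+O(1)$.

(2) Put $\nu=\mu/2$, $P=(s-s(0)-\sigma,\omega)$ and $Z=e^{\nu\sigma}\zeta$. These are bounded, and
\[
\dot P=e^{-\nu\sigma}F_1,\qquad\dot Z=-(1+m-\nu)Z+e^{-\nu\sigma}F_2 .
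\]
Here $m,F_1,F_2$ are functions of $(\sigma,P,Z,E/\lambda^2)$ whose derivatives are bounded along the solution. Let $(P_*,Z_*)$ be a derivative of $(P,Z)$ in $(\theta,E/\lambda^2)$, and suppose that all derivatives of lower order are bounded. Then
\[
|\dot P_*|\le Ce^{-\nu\sigma}(1+|P_*|+|Z_*|),\qquad
\frac d{d\sigma}|Z_*|\le\bigl(-\tfrac12+Ce^{-\nu\sigma}\bigr)|Z_*|+C(1+|P_*|).
\]
The second inequality gives $|Z_*(\sigma)|\lesssim1+\sup_{[0,\sigma]}|P_*|$. The first and Gronwall's inequality then bound $P_*$. This proves the claim by induction. Derivatives in $\sigma$ are obtained from the equations.

(3) The sectional curvature of $\kappa^2dx^2$ on a plane is at most $-\kappa^{-2}$ times the trace of $\nabla^2\log\kappa$ on that plane. Up to $O(|x|^{-\mu})$, the matrix $|x|^2\nabla^2\log\kappa$ has the tangential eigenvalue $m$ and the radial eigenvalue $\partial_sm-m$. Its trace on any plane is therefore at least $\min\{2m,\partial_sm\}-C|x|^{-\mu}$. Also
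\[
\partial_sm=\frac{\alpha^2E|x|^\alpha}{2(E+|x|^\alpha)^2}\ge-C\max\{-E,0\}\,|x|^{-\alpha}.
\]
So along the ray the curvature is at most
\[
\mathcal K=\varepsilon e^{-\min\{\mu,\alpha\}\sigma}(\kappa|x|)^{-2},
\]
where $\varepsilon\to0$ as $C_0\to\infty$.

Let $S=\int_0^\sigma\kappa|x|\,d\sigma'$ be the Riemannian arclength. By (1), $S\approx\min\{\sigma,1\}\kappa|x|$. Hence $\int_0^\infty S\mathcal K\,dS\lesssim\varepsilon$, and we choose $C_0$ so that this integral is at most $1/2$. The solution of $d^2\xi/dS^2+\mathcal K\xi=0$ with $\xi(0)=0$, $\xi'(0)=1$ then satisfies $\xi\ge S/2$.

By the Rauch theorem, a normal Jacobi field that vanishes at $y$ and has unit initial derivative has length at least $S/2$. In the metric $ds^2+d\omega^2=|x|^{-2}dx^2$ its length is therefore $\gtrsim\min\{\sigma,1\}$. The $\theta$-derivatives of $x$ are such fields plus multiples of $\dot x$, and $\dot x$ is a unit vector in this metric. Together with (2) this proves (3).
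\end{proof}

For fixed $y$ and $E$, the map $\pi:(\sigma,\theta)\mapsto x$ is thus a local diffeomorphism on $\{\sigma>0,\ \theta\cdot\hat y>-1/2\}$. We regard functions of $(\sigma,\theta,E)$ locally as functions of $(x,E)$, and from now on $\partial_E$ is taken at fixed $x$. For $\sigma\ge\delta$, Lemma~\ref{rays} shows that $|x|\nabla$ and $\lambda^2\partial_E$ are vector fields in $(\sigma,\theta,E/\lambda^2)$ whose coefficients are bounded with all derivatives. By the Gauss lemma, $\nabla S=\kappa v$.

\begin{lem}\label{phase}
Let $j\ge j_0$, $y\in\operatorname{supp}\chi_j$ and $\sigma\ge\delta>0$, and let $x(\sigma)$ lie in the $i$-th shell. Then, with constants depending on $\delta$ and $l\ge0$,
\[
-\partial_E^2S\gtrsim\Lambda:=\frac{r_j}{k_j^3}+\frac{r_i}{k_i^3},\qquad
|(\lambda^2\partial_E)^l\partial_ES|\lesssim T_*:=(1+|i-j|)T_i .
\]
\end{lem}

\begin{proof}
The first variation formula gives $\partial_ES=\int_0^\sigma|x|(2\kappa)^{-1}d\sigma'$. The second estimate follows from this, Lemma~\ref{rays} and the monotonicity of $T_j$.

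Differentiating $|\nabla S|^2=E+U$ in $E$, we find
\[
2\nabla S\cdot\nabla\partial_ES=1,\qquad
\nabla S\cdot\nabla\partial_E^2S=-|\nabla\partial_ES|^2\le-(2\kappa)^{-2}.
\]
Since $\nabla S\cdot\nabla=\kappa|x|^{-1}\partial_\sigma$, this means $\partial_\sigma(\partial_E^2S)\le-|x|/(4\kappa^3)$. For small $\sigma>0$, $S$ is the minimum of $\int(E+U)^{1/2}|dx|$ over the curves from $y$ to $x$ in a small ball. A minimum of concave functions is concave, so $\partial_E^2S\le0$ there. Integrating in $\sigma$ over the two end portions of the ray gives the first estimate.
\end{proof}

\subsection{Short-time part}

In this subsection $j$ is fixed, and we write $k,T,h$ for $k_j,T_j,h_j$. We call $j$ \emph{allowed} if $j\ge j_0$. We call it \emph{forbidden} if $I\subset(-\infty,0)$ and $r_j\le c_0\lambda^{2/\alpha}$. Here $c_0<1$ is so small that $U+E\le-\lambda^2/8$ for $r\le16c_0\lambda^{2/\alpha}$ and $E\in I$. The remaining indices are \emph{exceptional}; they satisfy $|j-j_0|\lesssim1$.

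We use three cut-offs that are fixed functions of $r/r_j$:
\begin{itemize}
\item $\chi'$ equals $1$ on $[1/3,3]$ and is supported in $[1/4,4]$;
\item $\chi''$ equals $1$ on $[1/6,6]$ and is supported in $[1/8,8]$;
\item $\chi'''$ equals $1$ on $[1/10,10]$ and is supported in $[1/16,16]$.
\end{itemize}
Put $H_{(j)}=-\Delta-\chi'''U$. In the variable $\tilde x=x/r_j$ we have
\[
T(H_{(j)}-E)=(P-e)/h,\qquad P=-h^2\Delta_{\tilde x}-\tilde U,\qquad e=E/k^2 .
\]
The numbers $e$ are bounded, and the functions $\tilde U=k^{-2}\chi'''U$ lie in a bounded subset of $C_0^\infty$. All semiclassical estimates below are therefore uniform in $I$ and $j$.

Let $\vartheta\in C_0^\infty((-2\delta,2\delta))$ equal $1$ on $[-\delta,\delta]$, where $\delta>0$ is a small constant. Define
\[
M=iT\int_0^\infty\vartheta(\tau)e^{-i\tau(P-e)/h}d\tau,\qquad
G=-\int_0^\infty\vartheta'(\tau)e^{-i\tau(P-e)/h}d\tau .
\]
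Then $(H_{(j)}-E)M=1-G$. We claim that
\begin{equation}\label{MG}
\|M\|_{Y'\to Y}+T^{-1/2}\|M\|_{Y'\to\Ll}+T^{1/2}\|G\|_{Y'\to\Ll}+\|G\|_{\Ll\to\Ll}\lesssim1 .
\end{equation}
Indeed, rescale time by $T$ and space by $T^{1/2}$. The derivatives of order $l\ge2$ of the potential become $O(h^{l/2-1})$. So Theorem~\ref{local} applies to $H_{(j)}$ on intervals of length $\delta_0T$. Both $M$ and $G$ are convolutions in time, with kernels supported in $[0,2\delta T]$. The factors $\vartheta((t-s)/T)$ and $\vartheta'((t-s)/T)$ are removed by Fourier inversion. We apply Theorem~\ref{local} on each interval and sum over the intervals, using $p'\le2\le p$. This gives \eqref{MG}.

For a family $A(E)$, let $[A]$ be the supremum over $E\in I$ of its norm from $H^{-d}$ to $L^2$ in the variable $\tilde x$. Then
\begin{equation}\label{conv}
\|A\|_{\Ll\to\Ll}+T^{1/2}\|A\|_{Y'\to\Ll}\lesssim h^{-1}[A].
\end{equation}
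To see this we pass to the variables $(t/T,\tilde x)$, which produces a factor $h^{1/p}\le1$ in the second term. We then use $L^{q'}\subset H^{-d}$, Bernstein's inequality in time at frequencies $\lesssim\lambda^2T\le h^{-1}$, and Plancherel's theorem. We write $A\equiv\tilde A$ if $[A-\tilde A]\lesssim h^3$.

We now define $B_j^\pm$. If $j$ is not allowed, let $B_j^-=0$. If $j$ is allowed, then $c_1\le(e+\tilde U)^{1/2}\le c_1^{-1}$ on $\operatorname{supp}\chi''$ for some constant $c_1>0$. In this case let $B_j^-$ have the kernel
\[
\chi'(\tilde x)\,(2\pi h)^{-d}\int e^{i(\tilde x-\tilde y)\cdot\xi/h}a(\tilde y,\xi)\,d\xi\;\chi_j(\tilde y).
\]
Here $a\in C_0^\infty$ is a fixed real function supported in $\{\cos\angle(\tilde y,\xi)\le1/8\}$. It equals $1$ when $\tilde y\in\operatorname{supp}\chi_j$, $c_1/2\le|\xi|\le2/c_1$ and $\cos\angle(\tilde y,\xi)\le-1/8$. In all cases we put $B_j^+=\chi_j-B_j^-$. These operators satisfy Proposition~\ref{para}(a), by Schur's test.

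In the rest of this section $B$ denotes either $B_j^+$ or $\overline{B_j^-}$. For allowed $j$, the symbol of either operator vanishes near the energy surface wherever $\cos\angle(\tilde y,\xi)<-1/8$. Finally let $\Pi=\psi_0(hD_{\tilde x})\chi'$, where $\psi_0\in C_0^\infty(\R^d)$ equals $1$ on a large ball. Then $\Pi$ is uniformly bounded on every $L^s$, and $[\Pi]\lesssim h^{-d}$.

The next lemma is a semiclassical form of the standard description of spectral cluster kernels \cite[Section 5.1]{so}.

\begin{lem}\label{short}
If $\delta$ is small enough, the following hold.
\begin{enumerate}
\item[(1)] $[\Delta,\chi'']MB\equiv0$ for every $j$.
\item[(2)] $\chi''GB\equiv0$ for forbidden $j$.
\item[(3)] $\chi''GB\equiv G^\sharp\Pi$ for allowed $j$. Here $\|G^\sharp\|\lesssim1$, and in the original variables $G^\sharp$ has the kernel
\[
k^{(d-1)/2}r_j^{-(d+1)/2}e^{iS}c^\sharp(\sigma,\theta,E,y),\qquad x=\pi(\sigma,\theta).
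\]
The function $c^\sharp$ is bounded with all derivatives in $(\sigma,\theta,E/\lambda^2)$. It is supported where $y\in\operatorname{supp}\chi_j$, $\sigma\approx\delta$ and $\theta\cdot\hat y\ge-1/4$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\psi_1\in C_0^\infty(\R)$ equal $1$ near the range of $e$. Since $G$ is a Schwartz function of $(P-e)/h$, the operator $G(1-\psi_1(P))$ is $O(h^\infty)$ between any two Sobolev spaces. Up to such an error, $M(1-\psi_1(P))$ equals $k^{-2}(P-e)^{-1}(1-\psi_1(P))$. This is a semiclassical pseudodifferential operator, and $\operatorname{supp}\nabla\chi''$ is separated from $\Omega_j$. So in all three statements we may replace $B$ by $\psi_1(P)B$.

Modulo $O(h^\infty)$, the operator $\psi_1(P)B$ is the right quantization of a compactly supported symbol $a_1(\tilde y,\xi;h)$. This symbol is supported in $\tilde y\in\operatorname{supp}\chi_j$ and has the vanishing property stated above for $B$. In particular $\chi''GB\equiv\chi''GB\Pi$.

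For $0\le\tau\le2\delta$, the kernel of $e^{-i\tau(P-e)/h}\psi_1(P)B$ is, modulo $O(h^\infty)$ with all derivatives,
\[
(2\pi h)^{-d}\int e^{i\Psi/h}A(\tau,\tilde x,\xi;h)a_1(\tilde y,\xi;h)\,d\xi,\qquad
\Psi=\Phi(\tau,\tilde x,\xi)-\tilde y\cdot\xi+\tau e .
\]
The amplitude $A$ is bounded with all derivatives. The phase solves $\partial_\tau\Phi+|\nabla_{\tilde x}\Phi|^2=\tilde U$, and
\[
\Phi=\tilde x\cdot\xi-\tau(|\xi|^2-\tilde U(\tilde x))+O(\tau^2).
\]

On $\operatorname{supp}\nabla\chi''$ the gradient $\nabla_\xi\Psi=\tilde x-\tilde y+O(\delta)$ is bounded away from zero. This proves (1). For forbidden $j$ we have $\partial_\tau\Psi\le e+\tilde U\le-c$ on $\operatorname{supp}\chi''$. This proves (2).

Let $j$ be allowed. A point $(\tau,\xi)$ is critical for $\Psi$ exactly when the Hamilton orbit from $(\tilde y,\xi)$ has energy $e$ and reaches $\tilde x$ at time $\tau$. Then $|\xi|\approx1$. The orbit is a geodesic of the Jacobi metric of length $O(\delta)$, so it is unique. At this point
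\[
\partial_\xi^2\Psi=-2\tau\,\mathrm{Id}+O(\tau^2),\qquad\partial_\tau\nabla_\xi\Psi=-2\xi+O(\tau),\qquad\partial_\tau^2\Psi=O(1).
\]
For $\delta\le\tau\le2\delta$ the Hessian determinant therefore has size $\approx\delta^{d-1}$. The critical value is the action $\int\xi\cdot d\tilde x$ along the orbit, which equals $hS$.

We apply stationary phase in the $d+1$ variables $(\tau,\xi)$. The kernel of $\chi''GB$ becomes $h^{-(d-1)/2}e^{iS}c^\sharp$, up to an operator of norm $O(h^{d+3})$ on $L^2$. The function $c^\sharp$ is a finite sum of derivatives of the amplitude at the critical point, with smooth coefficients. So it has the stated support and bounds; recall that $\lambda\le k$. Returning to the variable $x$ multiplies the kernel by $r_j^{-d}$. Since $[\Pi]\lesssim h^{-d}$, (3) follows.
\end{proof}

\subsection{Long-time part}

Let $j$ be allowed. We solve away $G^\sharp$ along the rays. For a function $a$ of $(\sigma,\theta)$ supported in $\{\sigma\gtrsim\delta,\ \theta\cdot\hat y\ge-1/4\}$, put
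\[
(\pi_*a)(x)=\sum_{\pi(\sigma,\theta)=x}a(\sigma,\theta).
\]
The preimages of $x$ in this set satisfy $\sigma=\log(|x|/|y|)+O(1)$. By Lemma~\ref{rays} and the inverse function theorem they are uniformly separated. Hence the number of terms is bounded. The operation $\pi_*$ preserves smoothness and commutes with differential operators in $x$.

Write $dx=J\,d\sigma d\theta$. For $\sigma\gtrsim\delta$ we have $J\approx|x|^d$. Put $\gamma=(J\kappa/|x|)^{-1/2}$. Since $\Delta S=J^{-1}\partial_\sigma(J\kappa/|x|)$, every function $b$ satisfies
\[
(H_0-E)(e^{iS}\gamma b)=-2i\frac\kappa{|x|}e^{iS}\gamma\,(\partial_\sigma-\mathcal M)b,\qquad
\mathcal Mb=\frac{i|x|}{2\kappa\gamma}\Delta(\gamma b).
\]
The operator $\mathcal M$ is $(\kappa|x|)^{-1}$ times a differential operator in $(\sigma,\theta)$ whose coefficients are bounded with all derivatives. Moreover $(\kappa|x|)^{-1}\lesssim h_je^{-\sigma}$.

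Define $c$ by writing the kernel of $G^\sharp$ as $-2i\kappa|x|^{-1}e^{iS}\gamma c$. Then $c=O(k_j^{(d-2)/2})$ with all derivatives. With $\mathcal I=\int_0^\sigma d\sigma'$ and $N=2d+2$, we set
\[
b=\sum_{l=0}^N(\mathcal I\mathcal M)^l\mathcal Ic,\qquad L(E,x,y)=\pi_*(e^{iS}\gamma b).
\]
Then $(\partial_\sigma-\mathcal M)b=c-\mathcal M(\mathcal I\mathcal M)^N\mathcal Ic$. So the operator $L$ with this kernel satisfies
\[
(H_0-E)L=G^\sharp+D^\sharp .
\]
Both $\one_iL$ and $\one_iD^\sharp$ vanish for $i<j-C$. For $x$ in the $i$-th shell,
\begin{equation}\label{amp}
\begin{gathered}
|(\lambda^2\partial_E)^l(\gamma b)|\lesssim\mathcal A:=k_j^{(d-2)/2}r_i^{-(d-1)/2}k_i^{-1/2},\\
|D^\sharp(E,x,y)|\lesssim T_i^{-1}\mathcal A\,h_ih_j^N .
\end{gathered}
\end{equation}
Computing the Hilbert--Schmidt norm, we obtain
\begin{equation}\label{Dsharp}
\|\one_iD^\sharp\|\lesssim(T_j/T_i)^{1/2}h_ih_j^{N-d}.
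\end{equation}

For fixed $E$ and $y$ the function $L(E,\cdot,y)$ satisfies the hypotheses of Theorem~\ref{known}(2). This follows from \eqref{amp}, from $|\nabla(\gamma b)|\lesssim\mathcal A/r_i$, and from $r^{-\alpha/2}\partial_{|x|}S=r^{-\alpha/2}\kappa\,v\cdot\omega\to1$. Together with Theorem~\ref{besov} this gives
\begin{equation}\label{Lres}
L=R_0^+(G^\sharp+D^\sharp),\qquad\|\one_iL\|\lesssim(T_iT_j)^{1/2}.
\end{equation}

The next lemma is the estimate that allows us to sum over the shells.

\begin{lem}\label{decay}
There is $c>0$ such that $\|\one_iL\|_{Y'\to Y}\lesssim2^{-c|i-j|}$.
\end{lem}

\begin{proof}
\textit{Step 1.}
Let $x$ lie in the $i$-th shell, and put $\check L(t,x,y)=\int e^{-itE}\phi^nL\,dE$. We show that for every $l$
\begin{equation}\label{disp}
|\check L(t,x,y)|\lesssim\mathcal A\Lambda^{-1/2}(1+|t|/T_*)^{-l},
\end{equation}
with $\Lambda$ and $T_*$ from Lemma~\ref{phase}.

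Consider the points $(\sigma,\theta,E)$ with $\pi(\sigma,\theta)=x$, where $\sigma>c\delta$ for a small $c$, $\theta\cdot\hat y>-1/2$ and $E\in\operatorname{int}I$. They form a one-dimensional manifold on which $E$ is a local coordinate. Each component is a graph over an interval, and $\phi^n\gamma b$ has compact support on it. We apply \eqref{vdc} on each component, using Lemma~\ref{phase} and \eqref{amp}. Boundedly many components contribute for each $E$, so the sum is $O(\mathcal A\Lambda^{-1/2})$.

If $|t|\ge CT_*$ with $C$ large, then $|\partial_ES-t|\approx|t|$. Repeated integration by parts in $E/\lambda^2$ gives the bound $\mathcal A\lambda^2(\lambda^2|t|)^{-l-1}$. Since $\lambda^2T_*\gtrsim1$ and $\Lambda\lesssim T_*/\lambda^2$, this proves \eqref{disp}.

\smallskip\noindent\textit{Step 2.}
We split $\check L$ by a smooth dyadic partition in $t$. The $\nu$-th piece is supported in $|t|\approx2^\nu T_*$ for $\nu\ge1$, and in $|t|\lesssim T_*$ for $\nu=0$. By \eqref{disp} it maps $L^1(\R^{1+d})$ to $L^\infty(\R^{1+d})$ with norm $O(\mathcal A\Lambda^{-1/2}2^{-\nu l})$.

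A smooth cut-off in $t$ is a convolution in $E$ with a function of bounded $L^1$ norm. So by \eqref{Lres} the same piece has norm $O((T_iT_j)^{1/2})$ on $\Ll$. Put $\beta=1-2/q\in(0,1)$. By interpolation its norm from $L^{q'}L^{q'}$ to $L^qL^q$ is
\[
O\bigl((\mathcal A\Lambda^{-1/2}2^{-\nu l})^\beta(T_iT_j)^{1/q}\bigr).
\]
We now use H\"older's inequality on time intervals of length $2^\nu T_*$, and sum over these intervals. Since $p'\le p\le q$, the passage to $Y'\to Y$ costs a factor $(2^\nu T_*)^{2/p-2/q}$. Taking $l$ large and summing over $\nu$, we get
\begin{equation}\label{interp}
\|\one_iL\|_{Y'\to Y}\lesssim(\mathcal A^2/\Lambda)^{\beta/2}(T_iT_j)^{1/q}T_*^{2/p-2/q}.
\end{equation}

\smallskip\noindent\textit{Step 3.}
From $\Lambda\ge(r_i/k_i^3)^{1-1/q}(r_j/k_j^3)^{1/q}$ we obtain
\[
\mathcal A^2/\Lambda\le T_i^{-d}(T_i/T_j)^{1/q}(k_j/k_i)^{d-2+2/q}.
\]
Admissibility means $d\beta/2=2/p$. Hence the right-hand side of \eqref{interp} is at most
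\[
(1+|i-j|)\,(T_j/T_i)^{(1-\beta/2)/q}(k_j/k_i)^{(d-2+2/q)\beta/2}.
\]
As $d\ge2$, both exponents are at least $\beta/(2q)$. The sequences $T_j$ and $k_j$ are non-decreasing, $T_jk_j=2^j$, and $i\ge j-C$. The last expression is therefore $O\bigl((1+|i-j|)2^{-\beta|i-j|/(2q)}\bigr)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{para}]
If $j$ is not allowed, put $L=G^\sharp=D^\sharp=0$. Define
\[
K=\chi''MB+L\Pi,\qquad D=(G^\sharp\Pi-\chi''GB)-[\Delta,\chi'']MB+D^\sharp\Pi .
\]
Then $(H_0-E)K=B+D$. The range of $\chi''MB$ consists of compactly supported $H^2$ functions, on which $R_0^+(H_0-E)$ is the identity. With \eqref{Lres} this gives $R_0^+(B+D)=K$.

For $B=B_j^+$ we call these operators $K_j^+$ and $D_j^+$. For $B=\overline{B_j^-}$ we call their complex conjugates $K_j^-$ and $D_j^-$. Then (a), (b) and the support statement in (c) hold.

We prove (d). Apart from $\chi''GB$ for exceptional $j$, Lemma~\ref{short}, \eqref{conv} and \eqref{Dsharp} show that the $(i,j)$ term of the sum is $O(w_ih_ih_j)$. This is summable uniformly in $I$, because $h_i\le\lambda^{-1}2^{-i}$ and $w_i\lesssim1+i+\log\lambda$. There are boundedly many exceptional terms. They have $w_i\lesssim1$, and each is $O(1)$ by \eqref{MG}.

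The first bound in (c) follows from \eqref{MG} and Lemma~\ref{decay}. For the second, note that $\|G^\sharp\Pi\|_{Y'\to\Ll}\lesssim T_j^{-1/2}$ by Lemma~\ref{short}(3), \eqref{MG} and \eqref{conv}. We then apply Theorem~\ref{besov} to $L\Pi=R_0^+(G^\sharp\Pi+D^\sharp\Pi)$, and \eqref{MG} to $\chi''MB$.
\end{proof}

\section{Strichartz estimates}

\subsection{Estimates in a band}

We keep the notation of Section~4.

\begin{prop}\label{band}
We have $\|R^\pm\|_{Y'\to Y}\lesssim1$, uniformly in the band $I$.
\end{prop}

\begin{proof}
It suffices to consider $F$ with $\hat F\in C_0^\infty(\R^{1+d})$. Then only finitely many terms contribute to $B^\pm=\sum_jB_j^\pm$, $K^\pm=\sum_jK_j^\pm$ and $D^\pm=\sum_jD_j^\pm$. The operators $B^\pm$ and their partial sums are uniformly bounded on $Y'$. Since $p,q\ge2$,
\[
\|u\|_Y^2\le\sum_i\|\one_iu\|_Y^2,\qquad\sum_j\|\one_{\Omega_j}F\|_{Y'}^2\lesssim\|F\|_{Y'}^2 .
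\]
Hence Proposition~\ref{para} and Schur's test give
\begin{equation}\label{sums}
\begin{gathered}
\|K^\pm\|_{Y'\to Y}\lesssim1,\qquad\|\one_iK^\pm\|_{Y'\to\Ll}\lesssim w_iT_i^{1/2},\\
\sum_iw_iT_i^{1/2}\|\one_iD^\pm\|_{Y'\to\Ll}\lesssim1 .
\end{gathered}
\end{equation}

\smallskip\noindent\textit{Step 1.}
The form $\mathcal E=(R_0^+-R_0^-)/(2i)$ is non-negative. So
\[
|g|_{\mathcal E}^2=\int\phi^{2n}\langle g(E),\mathcal Eg(E)\rangle\,dE
\]
defines a seminorm. For $g^\pm=(B^\pm+D^\pm)\hat F$, Proposition~\ref{para}(b) and \eqref{sums} yield
\[
|g^\pm|_{\mathcal E}^2\le\Bigl|\int\phi^{2n}\langle(B^\pm+D^\pm)\hat F,K^\pm\hat F\rangle\,dE\Bigr|\lesssim\|F\|_{Y'}^2 .
\]
By Theorem~\ref{besov} and \eqref{sums} we also have $|D^\pm\hat F|_{\mathcal E}\lesssim\|F\|_{Y'}$. As $B^++B^-=1$, it follows that $|\hat F|_{\mathcal E}\lesssim\|F\|_{Y'}$. The Cauchy--Schwarz inequality and Theorem~\ref{besov} now give
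\begin{equation}\label{spec}
\|\mathcal E\|_{Y'\to Y}\lesssim1,\qquad\|\one_i\mathcal E\|_{Y'\to\Ll}+\|\mathcal E\one_i\|_{\Ll\to Y}\lesssim T_i^{1/2}.
\end{equation}

\smallskip\noindent\textit{Step 2.}
By Proposition~\ref{para}(a) and (b),
\begin{equation}\label{ident}
R_0^+\chi_j=K_j^++K_j^--R_0^+D_j^+-R_0^-D_j^-+2i\mathcal EB_j^- .
\end{equation}
We sum over $j$. By \eqref{sums}, \eqref{spec} and Theorem~\ref{besov} we get $\|\one_iR_0^\pm\|_{Y'\to\Ll}\lesssim w_iT_i^{1/2}$. By duality $\|R_0^\pm\one_i\|_{\Ll\to Y}\lesssim w_iT_i^{1/2}$. Combining this with Proposition~\ref{para}(d), we obtain
\begin{equation}\label{RD}
\|R_0^\pm D^\pm\|_{Y'\to Y}\lesssim1,\qquad\|R_0^\pm D_j^\pm\|_{\Ll\to Y}\lesssim T_j^{1/2}.
\end{equation}
Summing \eqref{ident} once more gives $\|R_0^\pm\|_{Y'\to Y}\lesssim1$.

\smallskip\noindent\textit{Step 3.}
We remove the factor $w_i$. Fix $i$ and put $\chi_<=\sum_{j<i-C_1}\chi_j$, where the constant $C_1$ is so large that $\chi_<K_i^\pm=0$.

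Only boundedly many $j\ge i-C_1$ satisfy $\chi_iK_j^\pm\ne0$. Summing \eqref{ident} over $j\ge i-C_1$ therefore gives
\[
\|\chi_iR_0^+(1-\chi_<)\|_{Y'\to\Ll}\lesssim T_i^{1/2}.
\]
Next, \eqref{ident} with $j=i$, \eqref{spec} and \eqref{RD} give $\|\chi_<R_0^+\chi_i\|_{\Ll\to Y}\lesssim T_i^{1/2}$. By duality $\|\chi_iR_0^-\chi_<\|_{Y'\to\Ll}\lesssim T_i^{1/2}$. By \eqref{spec} we may exchange $R_0^+$ and $R_0^-$ in these bounds. Hence
\begin{equation}\label{mixed}
\|\one_iR_0^\pm\|_{Y'\to\Ll}+\|R_0^\pm\one_i\|_{\Ll\to Y}\lesssim T_i^{1/2}.
\end{equation}

\smallskip\noindent\textit{Step 4.}
By \eqref{Wsmall}, $\sum_iT_i\|\one_iW\|_{L^\infty}\lesssim1$. So Theorem~\ref{besov} and dominated convergence allow us to take boundary values in the resolvent identity:
\[
R^\pm=R_0^\pm-R_0^\pm WR_0^\pm+R_0^\pm WR^\pm WR_0^\pm .
\]
We insert $W=\sum_i\one_iW\one_i$. Step~2, \eqref{mixed} and Theorem~\ref{besov} for $H$ bound the three terms from $Y'$ to $Y$.
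\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Theorem~\ref{main}]
First let $p\le q$, and let $\hat F\in C_0^\infty(\R^{1+d})$. The functions
\[
i\int_{-\infty}^te^{-i(t-s)H}F(s)\,ds,\qquad-i\int_t^\infty e^{-i(t-s)H}F(s)\,ds
\]
have the Fourier transforms $R^+\hat F$ and $R^-\hat F$. We write $R^\pm\hat F=\sum_I\tilde\phi_I\,\phi_I^nR^\pm\,\tilde\phi_I\hat F$. By \eqref{LP} and Proposition~\ref{band}, both operators extend to bounded maps from $Y'$ to $Y$.

Restricting $F$ to $\pm t>0$ gives \eqref{inhom} for $(\tilde p,\tilde q)=(p,q)$. This includes the double endpoint. The difference of the two operators is $i\int_\R e^{-i(t-s)H}F(s)\,ds$, so the $TT^*$ argument gives \eqref{hom} for $p\le q$.

Interpolation with the pair $(\infty,2)$ gives \eqref{hom} for all admissible pairs. In the remaining cases of \eqref{inhom} we have $\tilde p'<p$. They follow from \eqref{hom}, its dual and the Christ--Kiselev lemma \cite{ck}.
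\end{proof}

\begin{proof}[Proof of Corollary~\ref{sob}]
We use a known argument, see \cite{bm}. Let $q=2d/(d-2)$. The function $u=e^{-itz}\psi$ solves $(i\partial_t-H)u=-e^{-itz}(H-z)\psi$. Put $\gamma_\tau=\|e^{-itz}\|_{L^2(-\tau,\tau)}\ge\tau^{1/2}$. Theorem~\ref{main} on $(-\tau,\tau)$ gives
\[
\gamma_\tau\|\psi\|_{L^q}\le C\|\psi\|+C\gamma_\tau\|(H-z)\psi\|_{L^{q'}}.
\]
We divide by $\gamma_\tau$ and let $\tau\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{nls}]
Let $q=2+4/d$, so that $(q,q)$ is admissible. On $\R^{1+d}$ we have
\[
\bigl\||u|^{4/d}u-|v|^{4/d}v\bigr\|_{L^{q'}}\le C(\|u\|_{L^q}+\|v\|_{L^q})^{4/d}\|u-v\|_{L^q}.
\]
By Theorem~\ref{main} the Duhamel map is a contraction on a small ball of $L^q(\R^{1+d})$. The same estimate on short intervals gives uniqueness. The dual of \eqref{hom} shows that $e^{itH}u(t)$ is continuous in $L^2$ and satisfies the Cauchy criterion as $t\to\pm\infty$.
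\end{proof}

\end{document}
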